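\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\title{Global admissible weak solutions to the multi-dimensional dissipative Aw-Rascle system and their hard-congestion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

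\begin{abstract}
We prove that the dissipative Aw-Rascle system with offset $\nabla\rho^\gamma$ has a global admissible weak solution in every dimension $d\ge2$, for every $\gamma>0$ and all bounded initial data, vacuum included. The equations hold in the sense of distributions, without defect measures, and the solutions satisfy the weak-strong uniqueness principle. Admissibility is expressed through the entropy $\rho(|w|^2+s(w))$, where $s$ is any prescribed strictly convex Lipschitz function. This correction of the kinetic energy may be arbitrarily small, but we do not remove it. We obtain the same existence result for the fully congested hard-congestion model. Finally, we show that as $\gamma\to\infty$ admissible solutions converge, at an explicit rate, to any classical solution of the hard-congestion model describing a congested crowd surrounded by vacuum.
\end{abstract}

\section{Introduction}
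We consider the dissipative Aw-Rascle system on the torus $\T^d$, $d\ge2$:
\begin{equation}\label{AR}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho w)+\dv(\rho w\otimes u)=0,\\
w=u+\nabla p(\rho),\qquad p(\rho)=\rho^\gamma,\quad\gamma>0 .
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the actual velocity $u$ and the desired velocity $w$. The system extends the traffic model of Aw and Rascle \cite{AwR} to crowds; see \cite{ABDM} and the survey \cite{Z}. Its formal limit as $\gamma\to\infty$ is the hard-congestion model
\begin{equation}\label{HC}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u+\nabla\pi)+\dv\big((\rho u+\nabla\pi)\otimes u\big)=0,\\
0\le\rho\le1,\qquad(1-\rho)\pi=0,\qquad\pi\ge0 .
\end{cases}
\end{equation}

In one dimension, Chaudhuri, Navoret, Perrin and Zatorska \cite{CNPZ} and Mehmood \cite{Me} constructed global regular solutions and justified this limit, for a singular offset and a power law respectively. Chaudhuri, Mehmood, Perrin and Zatorska \cite{CMPZ} then treated the real line and obtained duality solutions of \eqref{HC}. These works rely on maximum principles for derivatives of the velocities, for which no analogue is known when $d\ge2$.

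Three kinds of results are available for \eqref{AR} in higher dimensions. Regular solutions exist for a short time \cite{CPZ}. Chaudhuri, Gwiazda and Zatorska \cite{CGZ} constructed global measure-valued solutions and proved that they agree with regular ones. They also explained why the Young measure is hard to remove: the flux contains the non-convex term $\rho w\otimes\nabla p$. Chaudhuri, Feireisl and Zatorska \cite{CFZ} used convex integration to connect smooth states by weak solutions. In general those solutions gain energy, and the energy inequality is obtained only for specially constructed initial velocities. To our knowledge, no class of weak solutions was known to have both global existence for general data and weak-strong uniqueness. We provide such a class.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\gamma>0$ and $\eps>0$. For all bounded $\rho^0\ge0$ and $w^0$, system \eqref{AR} has a global weak solution such that, for a.e.\ $t>0$,
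\[
\int_{\T^d}\rho\Big(|w|^2+\eps\sqrt{1+|w|^2}\Big)(t)\,dx\le\int_{\T^d}\rho^0\Big(|w^0|^2+\eps\sqrt{1+|w^0|^2}\Big)\,dx .
\]
Every such solution coincides with a classical solution with positive density and the same data, for as long as the latter exists.
\end{theorem}

For the incompressible Euler equations, admissible solutions for all data were recently constructed by Demmel and Wiedemann \cite{DW}. They create room for convex integration by taking convex combinations of subsolutions. The subsolutions of \eqref{AR} do not form a convex set, and our argument proceeds differently. It has three parts.
\begin{itemize}
\item \textbf{A sharp constraint on the defect.} A vanishing viscosity limit solves \eqref{AR} up to a non-symmetric stress $M$. We show that the defect of $\rho|w|^2$ is at least $\sigma(M)=\|M\|_*^2/\tr M$, where $\|\cdot\|_*$ is the nuclear norm. A related div-curl constraint underlies Sz\'ekelyhidi's relaxation of the porous media equation \cite{Sz}.
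\item \textbf{Convex integration at exactly this cost.} We absorb a stress $M$ using the energy $\sigma(M)$, by oscillating the velocity and the density gradient together. The method is that of De Lellis and Sz\'ekelyhidi \cite{DLS}. We use one plane wave per cube, as in \cite{DW}, and concentrated profiles, in the spirit of \cite{MS}. Such profiles cost almost nothing in the Lipschitz part of the entropy, and this provides the margin we need.
\item \textbf{Local replacement.} The stress may be carried by a nowhere dense set. We cover this set by disjoint short cylinders lying away from vacuum, and in each of them we replace the limit by an exact solution. Nothing changes outside the cylinders, so no stability estimate is required. The smoothing inside a cylinder uses a time-dependent radius, a device also found in \cite{DW}.
\end{itemize}

\subsection{Admissible weak solutions}
We write $(a\otimes b)_{ij}=a_ib_j$, $(\nabla Y)_{ij}=\partial_jY_i$ and $(\dv X)_i=\sum_j\partial_jX_{ij}$. We set
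\[
H(\rho)=\frac{\rho^{\gamma+1}}{\gamma+1},\qquad\pi(\rho)=\gamma H(\rho),\qquad m=\rho w,\qquad J=\rho u=m-\nabla\pi(\rho).
\]
The expression $\sqrt\rho\,\nabla p(\rho)$ stands for $\frac{2\gamma}{2\gamma+1}\nabla\rho^{\gamma+1/2}$. Smooth solutions conserve $\int\rho S(w)\,dx$ for every function $S$. Throughout the paper we fix
\begin{equation}\label{S}
S(w)=|w|^2+s(w),\qquad0\le s\in C^2(\R^d)\ \text{ strictly convex and globally Lipschitz}.
\end{equation}

\begin{definition}\label{def}
A pair $(\rho,w)$ is a global weak solution of \eqref{AR} with data $(\rho^0,w^0)$ if, for all $T>0$,
\[
0\le\rho\in L^\infty((0,T)\times\T^d),\qquad\rho^{\gamma+1/2}\in L^2(0,T;H^1),\qquad\sqrt\rho\,w\in L^\infty(0,T;L^2),
\]
and if the equations $\partial_t\rho+\dv J=0$ and $\partial_tm+\dv(w\otimes J)=0$ hold in the sense of distributions on $[0,\infty)\times\T^d$ with initial values $\rho^0$ and $\rho^0w^0$. It is admissible if
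\begin{equation}\label{adm}
\int_{\T^d}\rho S(w)(t)\,dx\le E_0:=\int_{\T^d}\rho^0S(w^0)\,dx\qquad\text{for a.e. }t>0 .
\end{equation}
\end{definition}

\subsection{Main results}
Theorem \ref{thm:main} follows from the next two statements with $s(w)=\eps\sqrt{1+|w|^2}$.

\begin{theorem}[Global existence]\label{thm:ex}
Let $0\le\rho^0\in L^\infty(\T^d)$ and $w^0\in L^\infty(\T^d;\R^d)$. Then \eqref{AR} has a global admissible weak solution. Moreover, every limit $(\rho,m)$ of the viscous approximation \eqref{visc} is a limit, in the sense of distributions, of admissible weak solutions with the same initial data.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Let $(\bar\rho,W)$ solve \eqref{AR} on $[0,T]$, with $\bar\rho>0$ and $\bar\rho,\nabla\bar\rho,W\in C^1([0,T]\times\T^d)$. Then every admissible weak solution with the same data equals $(\bar\rho,W)$ on $[0,T]$.
\end{theorem}

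Theorem \ref{thm:ws} adapts the relative energy argument of \cite{CGZ} to the entropy \eqref{S}. We include it to show that \eqref{adm} is a real selection criterion.

We turn to the hard-congestion model. If $\rho^0\equiv1$, conservation of mass forces $\rho\equiv1$. Then \eqref{HC} becomes the equation of Angenent, Haker and Tannenbaum \cite{AHT}.

\begin{theorem}[The fully congested regime]\label{thm:sat}
For every $w^0\in L^\infty(\T^d;\R^d)$, system \eqref{HC} has a global distributional solution with $\rho\equiv1$, $u\in L^\infty(0,\infty;L^2)$ and $0\le\pi\in L^\infty(0,\infty;H^1\cap L^\infty)$, such that $w=u+\nabla\pi$ has initial value $w^0$ and satisfies \eqref{adm}.
\end{theorem}

A \emph{classical patch} on $[0,T]$ consists of smooth open sets $\Omega_t\subset\T^d$, depending smoothly on $t$ and with connected or empty complement, and of functions $W,P$ that are smooth up to the boundary. With $U=W-\nabla P$, we require
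\[
\dv U=0,\quad\partial_tW+(U\cdot\nabla)W=0,\quad P>0\ \text{ in }\Omega_t;\qquad P=0,\quad\nabla P\ne0\ \text{ on }\partial\Omega_t,
\]
and that $\partial\Omega_t$ moves with velocity $U$. Then $(\rho,u,\pi)=(\mathbf 1_{\Omega_t},U,P\mathbf 1_{\Omega_t})$ solves \eqref{HC}. We extend $W$ and $P$ smoothly to $\T^d$, with $P<0$ outside $\overline{\Omega_t}$.

\begin{theorem}[Hard-congestion limit]\label{thm:hc}
Given a classical patch, there is a constant $C$ with the following property. For every $\gamma\ge1$, every admissible weak solution of \eqref{AR} with data $(\mathbf 1_{\Omega_0},W(0))$ satisfies
\[
\esssup_{0<t<T}\Big(\int_{\T^d}\rho|w-W|^2dx+\|\rho-\mathbf 1_{\Omega_t}\|_{L^1}^2\Big)+\int_0^T\!\!\int_{\T^d}\rho\,|\nabla p(\rho)-\nabla P|^2dx\,dt\le\frac C\gamma .
\]
In particular $\rho w\to W\mathbf 1_{\Omega_t}$ and $\nabla\pi(\rho)\to\nabla(P\mathbf 1_{\Omega_t})$ in $L^1((0,T)\times\T^d)$ as $\gamma\to\infty$.
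\end{theorem}

\begin{remark}
The approximating solutions in Theorem \ref{thm:hc} exist by Theorem \ref{thm:ex}. Smooth solutions with $\Omega_t=\T^d$ are classical patches, after adding a constant to $P$. Examples with a free boundary are given by ellipsoids $\Omega_t=\{x\cdot Qx<1\}$, with $W=\Lambda x$, $P=\frac\kappa2(1-x\cdot Qx)$ and $\kappa=-\tr\Lambda/\tr Q$. With $L=\Lambda+\kappa Q$, the equations reduce to $\Lambda'=-\Lambda L$ and $Q'=-L^TQ-QL$. They yield a patch for a short time whenever $\tr\Lambda(0)<0$ and the initial ellipsoid fits in the torus.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:app} studies the viscous approximation and its limit. In Section \ref{sec:sub} we turn this limit into a smooth subsolution on short cylinders, and in Section \ref{sec:ci} we turn subsolutions into solutions. Theorems \ref{thm:ex} and \ref{thm:sat} are proved in Section \ref{sec:ex}, and Theorems \ref{thm:ws} and \ref{thm:hc} in Section \ref{sec:lim}. Section \ref{sec:fin} discusses what remains open.

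\section{Approximate solutions and their limit}\label{sec:app}
We shall use the following known results.
\begin{itemize}
\item[(R1)] Nonnegative solutions of $\partial_t\rho+\dv(\rho v)=\Delta\pi(\rho)$ on $(0,T)\times\T^d$ with $\rho,|v|\le L$ have a modulus of continuity on each compact subset that depends only on that subset and on $L,\gamma,d$ \cite{DiB,KZ}.
\item[(R2)] Let $\alpha$ be uniformly continuous and lie between two positive constants, and let $1<q<\infty$. The Cauchy problem $\partial_t\phi-\alpha\Delta\phi=f$, $\phi(0)=0$, on $(0,T)\times\R^d$ has a solution with $\|\phi\|_{W^{2,1}_q}\le C\|f\|_{L^q}$. Here $C$ depends on $\alpha$ only through its bounds and its modulus of continuity. Energy solutions of $\partial_t\phi-\dv(\alpha\nabla\phi)=\dv f$ with $f$ bounded satisfy $\nabla\phi\in L^q_{loc}$. See \cite{Kr}; the last assertion follows from the estimates there by localisation.
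\item[(R3)] On a ball $B$, the space $L^q(B;\R^d)$ is the topological direct sum of the gradients and the closure of the divergence-free fields in $C_c^\infty(B)$. Bogovskii's operator is a bounded right inverse of the divergence from mean-zero functions in $L^2(B)$ to $H^1_0(B)$. It is an integral operator whose kernel is smooth off the diagonal, and it acts continuously on $C_c^\infty(B)$ \cite[Chapter III]{Ga}.
\end{itemize}

\subsection{Existence for $n$ fixed and uniform estimates}
Let $L=\|w^0\|_{L^\infty}$. Choose smooth, uniformly bounded data $\rho_n^0>0$ and $|w_n^0|\le L$ converging a.e.\ to $\rho^0$ and $w^0$. With $\nu=1/n$ and a spatial mollifier $\eta_\nu$, we solve on $[0,n]$
\begin{equation}\label{visc}
\begin{cases}
\partial_t\rho_n+\dv J_n=0,\qquad J_n=\rho_nv_n-\nabla\pi(\rho_n),\qquad v_n=\eta_\nu*w_n,\\
\partial_t(\rho_nw_n)+\dv(w_n\otimes J_n)=\nu\Delta w_n .
\end{cases}
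\end{equation}
Suppose that $v=\eta_\nu*z$ is given, with $z\in C([0,n];L^2)$ and $|z|\le L$. By the maximum principle, the first equation is uniformly parabolic and has a positive classical solution. The second is then a linear uniformly parabolic equation, whose solution satisfies $|w|\le L$. The map $v\mapsto\eta_\nu*w$ is continuous and compact. Schauder's theorem therefore gives a classical solution of \eqref{visc}, with $|w_n|\le L$.

Multiplying the equations by $\nabla S(w_n)$ and by $p(\rho_n)$ gives
\begin{gather}
\partial_t(\rho_nS(w_n))+\dv(S(w_n)J_n)\le\nu\Delta S(w_n)-2\nu|\nabla w_n|^2,\label{entn}\\
\frac{d}{dt}\int H(\rho_n)+\frac12\int\rho_n|\nabla p(\rho_n)|^2\le\frac{L^2}2\int\rho_n^0 .\notag
\end{gather}
In particular $\|v_n-w_n\|_{L^2_{t,x}}\le C\nu\|\nabla w_n\|_{L^2_{t,x}}\le C\nu^{1/2}$. Since $\pi'\ge\gamma$ on $[1,\infty)$, for $k\ge1$ we also have
\[
\frac d{dt}\|(\rho_n-k)_+\|_{L^2}^2+\gamma\|\nabla(\rho_n-k)_+\|_{L^2}^2\le\frac{L^2}\gamma\int_{\{\rho_n>k\}}\rho_n^2 .
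\]
De Giorgi's iteration \cite[Chapter II, \S6]{LSU} then bounds $\rho_n$ in $L^\infty((0,T)\times\T^d)$ uniformly in $n$.

By (R1), along a subsequence $\rho_n\to\rho$ locally uniformly in $(0,\infty)\times\T^d$. We may also assume that, weakly in $L^2$ on bounded time intervals,
\[
w_n\rightharpoonup w,\quad J_n\rightharpoonup J,\quad w_n\otimes J_n\rightharpoonup F,\quad\rho_nS(w_n)\rightharpoonup e,\quad S(w_n)J_n\rightharpoonup f .
\]
The pair $(\rho,w)$ has the regularity of Definition \ref{def}, and $J=m-\nabla\pi(\rho)$ with $m=\rho w$. Moreover,
\begin{equation}\label{rel}
\partial_t\rho+\dv J=0,\qquad\partial_tm+\dv F=0
\end{equation}
with initial values $\rho^0$ and $\rho^0w^0$. From \eqref{entn} we obtain
\begin{equation}\label{ent}
\partial_te+\dv f\le0,\qquad\int_{\T^d}e(t)\,dx\le E_0\quad\text{for a.e. }t .
\end{equation}
We define the defect stress $M=F-w\otimes J$ and the open set $\mathcal O=\{t>0,\ \rho>0\}$.

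\subsection{The defect stress}
Let $\|X\|_*$ be the sum of the singular values of a matrix $X$. Equivalently, it is the maximum of $O:X$ over orthogonal matrices $O$. Set
\[
\sigma(X)=\frac{\|X\|_*^2}{\tr X}\quad\text{if }\tr X>0,\qquad\sigma(0)=0,\qquad\sigma=+\infty\ \text{ otherwise}.
\]
This function is convex, lower semicontinuous and positively homogeneous, hence subadditive. It satisfies $|X|\le\|X\|_*\le\sigma(X)$.

We also need the identity
\begin{equation}\label{Hid}
\partial_tH(\rho)+\dv(p(\rho)J)=J\cdot\nabla p(\rho).
\end{equation}
It holds in any open set where $\partial_t\rho+\dv J=0$, $\rho$ lies between two positive constants, and $J,\nabla\rho\in L^2$. This is seen by mollifying in space.

\begin{lemma}\label{lem:defect}
The stress $M$ is locally bounded on $[0,\infty)\times\T^d$ and vanishes a.e.\ outside $\mathcal O$. Moreover, $e\ge\rho S(w)$ a.e., and
\[
\tr M>0,\qquad\rho S(w)+\sigma(M)<e\qquad\text{a.e. on }\{M\neq0\}.
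\]
\end{lemma}
\begin{proof}
Put $u_n=J_n/\rho_n$. The sequence $\sqrt{\rho_n}u_n$ is bounded in $L^2$. Hence $J_n\to0$ in $L^1_{loc}$ on $\{\rho=0\}$, and $M=0$ there.

In $\mathcal O$, identity \eqref{Hid} holds for $\rho_n$ and for $\rho$, and its left-hand side passes to the limit. Thus $J_n\cdot\nabla p(\rho_n)\to J\cdot\nabla p(\rho)$ in $\mathcal D'(\mathcal O)$. Since $v_n-w_n\to0$ in $L^2$, we find
\[
\rho_n|u_n|^2=J_n\cdot v_n-J_n\cdot\nabla p(\rho_n)\ \longrightarrow\ \tr F-J\cdot\nabla p(\rho)=\rho|u|^2+\tr M .
\]
Let $G$ be the weak limit of $\rho|w_n-w|^2$, along a further subsequence. In $\mathcal D'(\mathcal O)$ we have
\[
\rho|u_n-u|^2\to\tr M,\qquad\rho(w_n-w)\otimes(u_n-u)\to M .
\]
For each orthogonal $O$ and each $\kappa>0$, Young's inequality gives $2\,O:M\le\kappa G+\kappa^{-1}\tr M$ a.e. Using countably many $O$ and $\kappa$, we conclude that
\begin{equation}\label{hull}
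\tr M\ge0,\qquad\|M\|_*^2\le G\tr M .
\end{equation}
So wherever $M\ne0$ we have $\tr M>0$ and $0<\sigma(M)\le G\le4L^2\rho$.

Finally, if $\mu$ is the Young measure of $w_n$, then
\[
e=\rho S(w)+G+\rho\Big(\int s\,d\mu-s(w)\Big).
\]
The last term is nonnegative. It is positive where $G>0$, because $s$ is strictly convex.
\end{proof}

\subsection{Regularity away from vacuum}
The momentum equation gives more regularity in time than the continuity equation alone.

\begin{lemma}\label{lem:reg}
For every $q<\infty$, the functions $\partial_t\rho$, $\nabla\rho$, $J$ and $F$ belong to $L^q_{loc}(\mathcal O)$.
\end{lemma}
\begin{proof}
We have $\partial_t\rho-\dv(\pi'(\rho)\nabla\rho)=-\dv m$, where $m$ is bounded and $\pi'(\rho)$ is continuous and positive. By (R2), $\nabla\rho\in L^q_{loc}(\mathcal O)$ for all $q$. The same then holds for $J$ and for $F=w\otimes J+M$.

Let $z=h^{-1}(\rho(\cdot+h)-\rho)$ be a difference quotient in time. Let $J^h$ and $F^h$ denote averages over $[t,t+h]$, and set
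\[
\alpha=\int_0^1\pi'\big(\rho+\theta(\rho(\cdot+h)-\rho)\big)\,d\theta .
\]
By \eqref{rel},
\[
z=-\dv J^h,\qquad\partial_tz-\Delta(\alpha z)=\dv\dv F^h .
\]
Fix a cut-off $\chi$ supported in a small cylinder in $\mathcal O$. Near $\supp\chi$, and uniformly for small $h$, the coefficient $\alpha$ is positive and continuous, and $\nabla\alpha$ is bounded in every $L^q$. Extend $\alpha$ with these properties. Given $g\in C_c^\infty$, use (R2) backwards in time to solve $\partial_t\phi+\alpha\Delta\phi=-g$ with $\|\phi\|_{W^{2,1}_{q'}}\le C\|g\|_{L^{q'}}$. Testing with $\chi\phi$ gives
\[
\iint\chi zg=\iint F^h:\nabla^2(\chi\phi)+\iint J^h\cdot\nabla\big(\phi\,\partial_t\chi+2\alpha\nabla\chi\cdot\nabla\phi+\alpha\phi\Delta\chi\big).
\]
The right-hand side is at most $C\|g\|_{L^{q'}}$. Hence $\chi z$ is bounded in $L^q$, uniformly in $h$.
\end{proof}

\section{Construction of subsolutions}\label{sec:sub}
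Fix a cylinder $Q=I_0\times B$, where $B$ is a small ball and the closure of $I_0\times2B$ lies in $\mathcal O$. Let $D=(a,b)\times B\subset Q$.

\begin{definition}
A replacement on $D$ is a triple $(\tilde\rho,\tilde J,\tilde F)$ that equals $(\rho,J,F)$ outside $D$ and has the following properties. The density $\tilde\rho$ is continuous and positive on $\overline D$, and $\tilde\rho-\rho\in L^2(a,b;H_0^1(B))$. We have $\tilde J\in L^2(D)$ and $\tilde F\in L^1(D)$. The equations \eqref{rel} hold on $(0,\infty)\times\T^d$ with $\tilde m=\tilde J+\nabla\pi(\tilde\rho)$.

We write $\tilde w=\tilde m/\tilde\rho$ and call $R=\tilde F-\tilde w\otimes\tilde J$ the stress of the replacement. It is exact if $R=0$ in $D$. It is a subsolution if, in the open set $D$, the functions $\tilde\rho,\tilde J$ are smooth, $R$ is continuous and $\tr R>0$. Its entropy is
\[
\mathcal E(t)=\int_B\big(\tilde\rho S(\tilde w)+\sigma(R)\big)(t,x)\,dx .
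\]
\end{definition}

\begin{proposition}\label{prop:sub}
Let $\delta>0$. For a.e.\ $a\in I_0$ such that $M(a,\cdot)\ne0$ in $L^2(B)$, there are $b>a$ arbitrarily close to $a$ for which $(a,b)\times B$ carries a subsolution with
\[
\sup|\tilde\rho-\rho|<\delta,\qquad\sup_{a<t<b}\mathcal E(t)<\essinf_{a<t<b}\int_Be(t)\,dx .
\]
\end{proposition}

The rest of this section proves the proposition. We fix $q=2d+200$ and write $\mathrm D=(\partial_t,\nabla)$.

\subsection{Potentials}
Put $K=F+\partial_t\pi(\rho)\,\Id$. By Lemma \ref{lem:reg}, $K\in L^q(I_0\times2B)$ and
\begin{equation}\label{lin}
\partial_t\rho+\dv J=0,\qquad\partial_tJ+\dv K=0 .
\end{equation}
Consider $\Psi=(\psi,A,\Xi)$, where $\psi$ is scalar, $A$ is an antisymmetric matrix and $\Xi$ is a matrix. Direct differentiation shows that the triple
\begin{equation}\label{L}
\mathcal L\Psi=\big(\Delta\psi+\dv\dv\Xi,\ \ \dv A-\nabla\partial_t\psi-\partial_t\dv\Xi,\ \ \partial_t^2\psi\,\Id-\partial_tA+\partial_t^2\Xi\big)
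\end{equation}
always solves \eqref{lin}. We now represent our solution in this form.

Let $\mathcal N$ be the Newtonian potential on $\R^d$. Take $\zeta\in C_c^\infty(2B)$ with $\zeta=1$ on $\frac32B$, and $t_0\in I_0$. Set
\[
Y=\mathcal N(\zeta J),\qquad A=\nabla Y-\nabla Y^T,\qquad\psi=\mathcal N(\zeta\rho)-\int_{t_0}^t\mathcal N(J\cdot\nabla\zeta)\,d\tau .
\]
Then $\partial_t\psi=-\dv Y$. On $Q$ we therefore have $\rho=\Delta\psi$ and $J=\dv A-\nabla\partial_t\psi$. Since $\partial_t(\zeta J)=-\dv(\zeta K)+K\nabla\zeta$, the Calder\'on-Zygmund estimates give
\[
\psi\in W^{2,q}(Q),\qquad\nabla^2\psi,\ A\in W^{1,q}(Q).
\]

The matrix $N=K+\partial_tA-\partial_t^2\psi\,\Id$ is divergence free in $B$. Apply (R3) to its rows to write $N=N^0+N^1$. The extension of $N^0(t)$ by zero is divergence free. The rows of $N^1(t)$ are divergence-free gradients, so they are harmonic. With $\Xi=\int_{t_0}^t(t-\tau)N^1(\tau)\,d\tau$ we obtain
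\[
\mathcal L\Psi=(\rho,J,K-N^0)\qquad\text{on }Q .
\]

Let $(\varphi_j)_{j\ge0}$ be a locally finite smooth partition of unity of $B$ such that
\[
\dist(\supp\varphi_j,\partial B)\ge2c\,2^{-j},\qquad|\supp\varphi_j|\le C2^{-j},\qquad|\nabla^k\varphi_j|\le C_k2^{jk}.
\]
We distinguish two groups of derivatives of $\Psi$.
\begin{itemize}
\item The \emph{principal} derivatives are $\partial_t^2\psi$, $\mathrm D\nabla^2\psi$, $\mathrm DA$ and $\partial_t^2\Xi$. They belong to $L^q(Q)$.
\item The \emph{secondary} derivatives are $A$ itself, $\partial_t^i\nabla^k\psi$ with $i\le1$ and $i+k\le2$, and $\partial_t^i\nabla^k\Xi$ with $i\le1$ and $k\le3$. Their $C^{1/4}$ norms on $I_0\times\{\dist(x,\partial B)\ge c2^{-j}\}$ are at most $C2^{5j}$.
\end{itemize}
For $\Xi$, the H\"older bound follows from interior estimates for harmonic functions. For $\nabla\partial_t\psi$, it follows from the parabolic Sobolev embedding, because $\partial_t\psi\in W^{2,1}_q(Q)$. The other cases follow from Morrey's embedding.

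Finally, set
\[
V=(\partial_t\rho,\nabla\rho,J,K-N^0)=:\mathcal L'\Psi .
\]
Here $\mathcal L'$ is the constant coefficient operator obtained from $\mathcal L$ by applying $\mathrm D$ to its first component. It involves only principal and secondary derivatives.

\subsection{Choice of the endpoints}
Let $g(t)\in L^q(B)$ collect $V$, $N^0$, $e$ and the principal derivatives at time $t$. For a.e.\ $t$,
\[
\frac1h\int_{|\tau-t|<h}\|g(\tau)-g(t)\|_{L^q}^q\,d\tau\to0\qquad\text{as }h\to0 .
\]
By the theorems of Egorov and Lusin, a.e.\ $a$ belongs to a compact set $\mathcal K$ on which $g$ is continuous and this convergence is uniform. We may also assume that $a$ is a limit of points of $\mathcal K$ lying to its right. We fix such an $a$, at which the pointwise identities above and Lemma \ref{lem:defect} hold a.e.\ in $B$. From now on $b\downarrow a$ with $b\in\mathcal K$. Then
\begin{equation}\label{omega}
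\omega(b):=\max_{t\in\{a,b\}}\ \sup_{h\le b-a}\ \frac1h\int_{|\tau-t|<h}\|g(\tau)-g(a)\|^q_{L^q}\,d\tau\longrightarrow0 .
\end{equation}

Let $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$. Since $e\ge0$, inequality \eqref{ent} gives, for a.e.\ $t\in(a,b)$,
\[
\int_Be(t)\ge\int e(b)\varphi-\int_a^b\!\!\int|f||\nabla\varphi| .
\]
Letting $b\downarrow a$ and then $\varphi\uparrow1$, and using Lemma \ref{lem:defect} with $M(a)\neq0$, we obtain
\begin{equation}\label{budget}
\liminf_{b\downarrow a}\ \essinf_{a<t<b}\int_Be(t)\ \ge\ \int_Be(a)\ >\ \int_B\big(\rho S(w)+\sigma(M)\big)(a).
\end{equation}

\subsection{Smoothing}
Let $\eta$ be a radial mollifier supported in the unit ball of $\R^{1+d}$. For small $\theta>0$, set
\[
\ell(t)=\frac{(t-a)(b-t)}{b-a},\qquad\theta_j=2^{-36j}\theta,\qquad T_j\phi(z)=\int\phi\big(z+\theta_j\ell(t)y\big)\eta(y)\,dy,
\]
where $z=(t,x)\in(a,b)\times\supp\varphi_j$. For small $b-a$, the radius $\theta_j\ell$ is less than $c2^{-j}$. Let $\Av_j\phi(z)$ be the mean of $|\phi|$ over the ball with centre $z$ and this radius. The constants below may depend on $a$, but not on $b$, $j$ or $\theta$.

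Since $\ell(t)$ lies between $\frac12\dist(t,\{a,b\})$ and $\dist(t,\{a,b\})$, Minkowski's and H\"older's inequalities give
\begin{equation}\label{av}
\sup_{a<t<b}\|\Av_j(g-g(a))(t)\|_{L^q(\supp\varphi_j)}\le C\big(\omega(b)/\theta_j\big)^{1/q}.
\end{equation}
The operator $T_j$ commutes with $\nabla$. For time derivatives we have
\begin{equation}\label{comm}
|\partial_tT_j\phi-T_j\partial_t\phi|\le C\theta_j\Av_j(\mathrm D\phi),\qquad|\partial_t^2T_j\phi-T_j\partial_t^2\phi|\le C\theta_j\Av_j(\mathrm D^2\phi).
\end{equation}
This follows from the chain rule and $|\ell'|\le1$. The only delicate term is
\[
\theta_j\ell''\int y\cdot\mathrm D\phi(z+\theta_j\ell y)\,\eta(y)\,dy .
\]
To treat it, write $y\eta=-\nabla_y\eta_1$ with $\eta_1$ supported in the unit ball, integrate by parts and use $|\ell\ell''|\le1$.

Let $\Psi_j=\varphi_j(T_j\Psi-\Psi)$, extended by zero outside $D$. We claim that
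\begin{equation}\label{rem}
\mathcal L'\Psi_j=\varphi_j(T_jV-V)+r_j,\qquad\sup_{a<t<b}\|r_j(t)\|_{L^q(B)}\le C2^{8j}\theta_j^{1/4}=C\theta^{1/4}2^{-j}.
\end{equation}
Indeed, $r_j$ contains two types of terms.
\begin{itemize}
\item In the first type, between one and three derivatives fall on $\varphi_j$. What remains is a secondary derivative of $T_j\Psi-\Psi$. By the H\"older bounds and \eqref{comm}, it is at most $C2^{5j}\theta_j^{1/4}$.
\item The second type consists of the commutators \eqref{comm}. These involve averages of principal or secondary derivatives. By \eqref{av}, their $L^q$ norms are at most $C2^{5j}\theta_j^{1-1/q}$.
\end{itemize}
This proves \eqref{rem}. In the same way, the first component of $\mathcal L\Psi_j$ is continuous and bounded by $C\theta^{1/4}2^{-j}$.

The function $\Psi_j$ vanishes at $t=a$ and $t=b$. So do the first time derivatives of its $\psi$ and $\Xi$ components, because $\mathrm D\psi$ and $\mathrm D\Xi$ are continuous and $\int y\eta=0$. Thus no singular terms arise at $t=a,b$, and $\mathcal L\Psi_j$ solves \eqref{lin} on $\R\times\T^d$.

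By H\"older's inequality and \eqref{av},
\begin{equation}\label{shell}
\sup_t\|\varphi_jT_j(V-V(a))(t)\|_{L^4(B)}\le C\big(\omega(b)/\theta\big)^{1/q}\,2^{-j(1/4-37/q)} .
\end{equation}
These bounds are summable, since $q>148$. Hence $\sum_j\mathcal L'\Psi_j$ converges in $L^4$, and we may define
\[
(\tilde\rho,\tilde J,\tilde K)=(\rho,J,K)+\sum_j\mathcal L\Psi_j .
\]
This triple solves \eqref{lin}, and $|\tilde\rho-\rho|\le C\theta^{1/4}$. In $D$ we have
\[
(\tilde\rho,\tilde J,\tilde K-N^0)=\mathcal L\Big(\sum_j\varphi_jT_j\Psi\Big),
\]
which is smooth. By dominated convergence in $j$, we also have $\sum_j\varphi_jT_j[V(a)]\to V(a)$ in $L^4(B)$ as $b\downarrow a$, uniformly in $t$. Together with \eqref{omega}, \eqref{rem} and \eqref{shell}, this yields
\[
\limsup_{b\downarrow a}\ \sup_{a<t<b}\big\|(\partial_t\tilde\rho,\nabla\tilde\rho,\tilde J,\tilde K-N^0)(t)-V(a)\big\|_{L^4(B)}\le C\theta^{1/4}.
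\]

Choose a divergence-free $N^*\in C_c^\infty(B)$ with $\|N^*-N^0(a)\|_{L^q}\le\theta$. In $D$, set
\[
\tilde F=\tilde K-N^0+N^*-\partial_t\pi(\tilde\rho)\,\Id .
\]
For small $\theta$, the triple $(\tilde\rho,\tilde J,\tilde F)$ is a replacement that is smooth in $D$. Its stress $\tilde R$ satisfies
\begin{equation}\label{close}
\limsup_{b\downarrow a}\ \sup_{a<t<b}\Big(\|\tilde\rho(t)-\rho(a)\|_{L^\infty(B)}+\|\tilde w(t)-w(a)\|_{L^2(B)}+\|\tilde R(t)-M(a)\|_{L^2(B)}\Big)\le C\theta^{1/4}.
\end{equation}

\subsection{Correction of the trace}
For a matrix field $X\in L^2(B)$, let $\langle\tr X\rangle$ be the mean of its trace. Let $Z\in H_0^1(B)$ be Bogovskii's solution of $\dv Z=\tr X-\langle\tr X\rangle$, and put
\[
\mathcal CX=X-\frac1{d-1}\big((\dv Z)\,\Id-\nabla Z^T\big).
\]
The operator $\mathcal C$ is bounded on $L^2(B)$. The trace of $\mathcal CX$ is the constant $\langle\tr X\rangle$. The extension of $\mathcal CX-X$ by zero is divergence free.

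Let $\kappa>0$ be small. Mollify $M(a)\mathbf 1_B$ and add a small multiple of $\Id$. By Jensen's inequality, this gives $M^*\in C^\infty(\overline B)$ with
\[
\tr M^*>0,\qquad\|M^*-M(a)\|_{L^2}\le\kappa^2,\qquad\int_B\sigma(M^*)\le\int_B\sigma(M(a))+\kappa .
\]
Take $\theta\le\kappa^8$, and take $b$ close to $a$. By \eqref{close}, the field $X(t)=\tilde R(t)-(1-\kappa)M^*$ equals $\kappa M(a)+O(\kappa^2)$ in $L^2(B)$, uniformly in $t$. Since $\int_B\tr M(a)>0$, it follows that
\[
\langle\tr X(t)\rangle\ge c\kappa,\qquad\int_B\sigma(\mathcal CX(t))\le\frac{d\,\|\mathcal CX(t)\|_{L^2}^2}{\langle\tr X(t)\rangle}\le C\kappa .
\]

We replace $\tilde R$ by $R=(1-\kappa)M^*+\mathcal CX$, which does not affect the equations. Clearly $\tr R>0$. The field $X$ is smooth in $D$ and bounded in $L^2(B)$ uniformly in time, hence weakly continuous in time. Splitting it with a local cut-off and using (R3), we see that $R$ is continuous in $D$. We have thus obtained a subsolution. By subadditivity of $\sigma$,
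\[
\sup_{a<t<b}\mathcal E(t)\le\int_B\big(\rho S(w)+\sigma(M)\big)(a)+C\kappa .
\]
For small $\kappa$, Proposition \ref{prop:sub} now follows from \eqref{budget}.\qed

\section{Convex integration}\label{sec:ci}
\begin{proposition}\label{prop:ci}
Let $(\tilde\rho,\tilde J,\tilde F)$ be a subsolution on $D$ with $\sup_t\mathcal E<\infty$, and let $\delta>0$. Then there is an exact replacement $(\hat\rho,\hat J,\hat F)$ on $D$ such that $|\hat\rho-\tilde\rho|\le\delta$ and
\[
\int_B\hat\rho S(\hat w)(t)\,dx\le\sup_{a<\tau<b}\mathcal E(\tau)+\delta\qquad\text{for a.e. }t\in(a,b).
\]
\end{proposition}

\subsection{Splitting the stress}
The next lemma shows that the lower bound \eqref{hull} for the energy defect is sharp.

\begin{lemma}\label{lem:split}
Let $\tr X>0$ and $\rho_0>0$. There are vectors $u_1,w_1$, a unit vector $\xi$ and a number $\beta$ such that $u_1\cdot\xi=0$ and $w_1=u_1+\beta\xi$, and such that $X_1=\rho_0w_1\otimes u_1$ satisfies
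\[
\frac{\sigma(X)}d\le\sigma(X_1)=\rho_0|w_1|^2\le\sigma(X),\qquad\tr X_1\le\tr X,
\]
\[
\sigma(X-\tau X_1)\le\sigma(X)-\tau\sigma(X_1)\qquad\text{for }0\le\tau\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
Write $X=O\Sigma$ with $O$ orthogonal and $\Sigma$ symmetric and nonnegative. Let $c=\tr X/\tr\Sigma$. The matrix $\Sigma^{1/2}(O-c\,\Id)\Sigma^{1/2}$ has zero trace, so it has zero diagonal in some orthonormal basis $(e_i)$. Indeed, its quadratic form vanishes at some unit vector, and one continues by induction on the orthogonal complement.

The vectors $v_i=\Sigma^{1/2}e_i$ satisfy $Ov_i\cdot v_i=c|v_i|^2$. Put $X_i=Ov_i\otimes v_i$. Then
\[
X=\sum_iX_i,\qquad\tr X_i=c|v_i|^2,\qquad\sigma(X_i)=\frac{|v_i|^2}c,\qquad\sum_i\sigma(X_i)=\frac{\tr\Sigma}c=\sigma(X).
\]
Number the vectors so that $v_1$ is the longest, and set $w_1=Ov_1/\sqrt{c\rho_0}$ and $u_1=\sqrt{c/\rho_0}\,v_1$. Then $(w_1-u_1)\cdot u_1=0$, which determines $\beta$ and $\xi$. If $w_1=u_1$, we take any unit vector $\xi\perp u_1$, which is possible since $d\ge2$. The last inequality follows from subadditivity.
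\end{proof}

\subsection{One step of the iteration}
In this subsection we drop the tildes.

\begin{lemma}\label{lem:step}
Let $(\rho,J,F)$ be a subsolution on $D$ with stress $R$ and bounded entropy, and let $\delta>0$. There is a subsolution $(\rho',J',F')$ on $D$ such that $|\rho'-\rho|\le\delta$, $\mathcal E'\le\mathcal E+\delta$, and
\[
\int_D\sigma(R')\le\Big(1-\frac1{8d}\Big)\int_D\sigma(R),\qquad\|J'-J\|_{L^2}^2+\|\nabla(\rho'-\rho)\|_{L^2}^2\le C\int_D\sigma(R).
\]
The constant $C$ depends only on $\gamma$ and on positive upper and lower bounds for $\rho$.
\end{lemma}
\begin{proof}
Choose a finite union $\Gamma\subset D$ of closed grid cubes with $\int_\Gamma\sigma(R)\ge\frac34\int_D\sigma(R)$. Next, choose a smooth $1$-periodic function $h$ with
\[
\int_0^1h=0,\qquad\int_0^1h^2=1,\qquad\int_0^1|h|\le\delta',
\]
where $\delta'$ is small. Let $h_k$ be its $k$-th periodic primitive of mean zero. Divide $\Gamma$ into cubes of side $r$. We use a large frequency $\lambda$, and we write $o(1)$ for terms that vanish uniformly when first $\lambda\to\infty$ and then $r\to0$.

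Consider one cube. Let $\rho_0,u_0,w_0,R_0$ be the values of $\rho,J/\rho,w,R$ at its centre. Apply Lemma \ref{lem:split} to $R_0$ and $\rho_0$. Take a cut-off $\chi$ in the cube with $\chi^2\le\frac12$ and with mean square at least $\frac13$. With the phase $\vartheta=\lambda\xi\cdot(x-u_0t)$, set
\[
\psi=\frac{\rho_0\beta}{\pi'(\rho_0)}\,\frac{\chi h_3(\vartheta)}{\lambda^3},\qquad A=\frac{\rho_0\chi h_1(\vartheta)}\lambda\,(u_1\otimes\xi-\xi\otimes u_1).
\]
Let $(\rho^+,J^+,K^+)=\mathcal L(\psi,A,0)$, with $\mathcal L$ as in \eqref{L}. Define
\[
\rho'=\rho+\rho^+,\qquad J'=J+J^+,\qquad\pi^+=\pi(\rho')-\pi(\rho),\qquad F'=F+K^+-\partial_t\pi^+\,\Id+N .
\]
For any smooth divergence-free $N$ supported in the cube, the equations \eqref{rel} hold exactly. Writing $h$ for $h(\vartheta)$, we compute $\rho^+=o(1)$ and
\begin{gather*}
J^+=\rho_0\chi h\,u_1+o(1),\qquad\nabla\pi^+=\rho_0\beta\chi h\,\xi+o(1),\qquad w'=w+\chi h\,w_1+o(1),\\
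K^+-\partial_t\pi^+\,\Id=\rho_0\chi h\,(u_0\cdot\xi)\big(u_1\otimes\xi-\xi\otimes u_1+\beta\,\Id\big)+o(1).
\end{gather*}
Consequently,
\[
R'=R-\chi^2X_1+\big[\chi h\,X^\flat-\chi^2(h^2-1)X_1\big]+N+o(1),
\]
where
\[
X^\flat=\rho_0\Big((u_0\cdot\xi)(u_1\otimes\xi-\xi\otimes u_1+\beta\,\Id)-w_1\otimes u_0-w_0\otimes u_1\Big).
\]

Because $u_1\cdot\xi=0$ and $w_1=u_1+\beta\xi$, we have $X^\flat\xi=X_1\xi=0$. Now let $X$ be any constant matrix with $X\xi=0$, let $\Theta$ be smooth and periodic, and let $\alpha$ be a cut-off. The field with entries
\[
\frac1\lambda\sum_k\partial_k\big(\alpha\,\Theta(\vartheta)\,(X_{ij}\xi_k-X_{ik}\xi_j)\big)
\]
is divergence free and equals $\alpha\Theta'(\vartheta)X+O(\lambda^{-1})$. Both $h$ and $h^2-1$ have mean zero. We can therefore choose $N$ so as to cancel the square bracket up to $o(1)$. This gives
\[
R'=R_0-\chi^2X_1+o(1).
\]
The matrices $R_0-\chi^2X_1$ stay in a compact subset of $\{\tr>0\}$ that depends only on $\Gamma$. On a neighbourhood of this set $\sigma$ is Lipschitz. Hence $\tr R'>0$ and
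\begin{equation}\label{down}
\sigma(R')\le\sigma(R)-\chi^2\sigma(X_1)+o(1).
\end{equation}

On the other hand,
\begin{equation}\label{up}
\rho'S(w')\le\rho S(w)+2\rho_0\chi h\,w_0\cdot w_1+\chi^2h^2\sigma(X_1)+\mathrm{Lip}(s)\,\rho_0|w_1||h|+o(1).
\end{equation}
We add \eqref{down} and \eqref{up}, integrate in $x$ and sum over the cubes. Since $\xi\neq0$, the periodic factors may be replaced by their means, uniformly in $t$. We get $\mathcal E'\le\mathcal E+C_\Gamma\delta'+o(1)$, where $C_\Gamma$ is independent of $\delta'$ and $r$.

Integrating \eqref{down} over $D$ gives
\[
\int_D\sigma(R')\le\Big(1-\frac1{4d}\Big)\int_D\sigma(R)+o(1).
\]
The $L^2$ bound follows from $\rho_0(|u_1|^2+\beta^2)=\sigma(X_1)\le\sigma(R_0)$. It remains to choose $\delta'$, then $r$, and then $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ci}]
We may assume that $\delta<\frac12\min_{\overline D}\tilde\rho$. Apply Lemma \ref{lem:step} repeatedly, with tolerances $2^{-k}\delta$, $k\ge1$. The densities converge uniformly and stay in a fixed compact subset of $(0,\infty)$. The integrals $\int_D\sigma(R_k)$ decay geometrically. Thus $R_k\to0$ in $L^1(D)$, and $J_k$, $\nabla\rho_k$ and $w_k$ converge in $L^2(D)$. The limit is an exact replacement. The entropy bound follows from Fatou's lemma.
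\end{proof}

\section{Global existence}\label{sec:ex}
\subsection{The Aw-Rascle system}
\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $(\rho,J,F)$ be a limit constructed in Section \ref{sec:app}, and let $0<\delta<1$. By Vitali's covering theorem, $\mathcal O$ is, up to a null set, a countable disjoint union of cylinders $I_0\times B$ as in Section \ref{sec:sub}.

In each of them, consider the set of times at which $M(t,\cdot)\ne0$ in $L^2(B)$. The intervals $[a,b]$ of length less than $\delta$ given by Proposition \ref{prop:sub} form a Vitali cover of almost all of this set. We select a disjoint subfamily covering it up to a null set. In this way we obtain countably many disjoint cylinders $D_k=(a_k,b_k)\times B_k$ such that
\[
M=0\qquad\text{a.e. outside }\textstyle\bigcup_kD_k .
\]
By Propositions \ref{prop:sub} and \ref{prop:ci}, each $D_k$ carries an exact replacement $(\rho_k,J_k,F_k)$ with $|\rho_k-\rho|\le\delta$ and
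\begin{equation}\label{loc}
\int_{B_k}\rho_kS(w_k)(t)\,dx\le\int_{B_k}e(t)\,dx\qquad\text{for a.e. }t\in(a_k,b_k).
\end{equation}

Define $(\hat\rho,\hat w)=(\rho_k,w_k)$ on $D_k$, and $(\hat\rho,\hat w)=(\rho,w)$ elsewhere. By \eqref{loc}, Lemma \ref{lem:defect} and \eqref{ent},
\[
\int_{\T^d}\hat\rho S(\hat w)(t)\,dx\le\int_{\T^d}e(t)\,dx\le E_0\qquad\text{for a.e. }t .
\]

We must check that the modifications can be summed. Identity \eqref{Hid} holds near $\overline{D_k}$ for both $\rho$ and $\rho_k$, and the two agree outside $D_k$. Testing the difference with a function equal to one near $\overline{D_k}$ gives
\[
\int_{D_k}J_k\cdot\nabla p(\rho_k)=\int_{D_k}J\cdot\nabla p(\rho).
\]
We insert $J_k=\rho_k(w_k-\nabla p(\rho_k))$ and use Young's inequality and \eqref{loc}. This gives
\begin{equation}\label{sum}
\int_{D_k}\rho_k|\nabla p(\rho_k)|^2\le\int_{D_k}\big(e+2|J\cdot\nabla p(\rho)|\big).
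\end{equation}
The integrand on the right is integrable on bounded time intervals. Hence $\sum_k(\rho_k^{\gamma+1/2}-\rho^{\gamma+1/2})$ converges in $L^2(0,T;H^1)$, and $(\hat\rho,\hat w)$ has the regularity required in Definition \ref{def}.

By \eqref{loc} and \eqref{sum}, the series
\[
\sum_k(\rho_k-\rho,\ J_k-J,\ m_k-m,\ F_k-F)
\]
converges absolutely in $L^1((0,T)\times\T^d)$, with a bound independent of $\delta$. Each term solves the linear equations \eqref{rel} on $\R\times\T^d$ and vanishes near $t=0$. So the sum solves them with zero initial data. Finally, $F+\sum_k(F_k-F)=\hat w\otimes\hat J$ a.e., because $M=0$ outside the cylinders. Thus $(\hat\rho,\hat w)$ is an admissible weak solution.

For the last assertion of the theorem, recall that $|\hat\rho-\rho|\le\delta$. For a test function $\phi$, we integrate $\partial_t(m_k-m)=-\dv(F_k-F)$ from $a_k$ and use $b_k-a_k<\delta$. We obtain
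\[
\Big|\iint(m_k-m)\cdot\phi\Big|\le\delta\,\|\nabla\phi\|_{L^\infty}\|F_k-F\|_{L^1(D_k)} .
\]
Summing over the cylinders that meet $\supp\phi$ shows that $\hat m\to m$ in distributions as $\delta\to0$.
\end{proof}

\subsection{The fully congested regime}
\begin{proof}[Proof of Theorem \ref{thm:sat}]
Now $\rho\equiv1$, $\pi$ is an independent unknown, and $w=J+\nabla\pi$ with $\dv J=0$. There is no vacuum, so we take $B=\T^d$ and need no spatial cut-offs. We list the changes to the preceding proof.

In \eqref{visc}, take $\pi_n=\Delta^{-1}\dv v_n$ and $J_n=v_n-\nabla\pi_n$. For every $q<\infty$, the functions $\pi_n$ are bounded in $L^\infty_tW^{1,q}_x$, and $\partial_t\pi_n$ is bounded in $L^\infty_tW^{-1,q}_x$. So they converge locally uniformly along a subsequence. Lemma \ref{lem:defect} then holds, with \eqref{Hid} replaced by $J\cdot\nabla\pi=\dv(\pi J)$.

Write $w=\bar w+\nabla\pi+\dv A$. Here $\bar w$ is the constant mean of $w$, and $A=\nabla Y-\nabla Y^T$ with $Y=\Delta^{-1}(w-\bar w)$. Since $\partial_tw=-\dv F$ and $F\in L^q$, both $\pi$ and $A$ belong to $W^{1,q}$ in space-time, locally in time. The matrix $N=F+\partial_t\pi\,\Id+\partial_tA$ is divergence free.

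Choose the endpoints as before, with $g=(\mathrm D\pi,\mathrm DA,N,e)$. On $(a,b)\times\T^d$, set
\[
\tilde\pi=T_0\pi,\qquad\tilde J=\bar w+\dv T_0A,\qquad\tilde F=T_0N-\partial_t\tilde\pi\,\Id-\partial_tT_0A .
\]
Estimates \eqref{av} and \eqref{comm} give \eqref{close}, and $\tilde\pi-\pi$ is uniformly small. In the correction of the trace we use $Z=\nabla\Delta^{-1}\tr X$.

In Lemma \ref{lem:step} we take $\psi=0$ and $\pi^+=\lambda^{-1}\beta\chi h_1(\vartheta)$. All the expansions remain the same, with $\pi$ in place of $\rho$ in the estimates. In the final summation, \eqref{sum} is replaced by $\|\nabla\hat\pi\|_{L^2}\le\|\hat w\|_{L^2}$.

The resulting $\hat\pi$ is uniformly close to the bounded function $\pi$. Adding a constant makes it nonnegative.
\end{proof}

\section{The limit passage}\label{sec:lim}
\subsection{A relative entropy inequality}
Let $(\rho,w)$ be an admissible weak solution and write $p=p(\rho)$. For $W,P,U\in C^1([0,T]\times\T^d)$, define
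\[
D_t=\partial_t+U\cdot\nabla,\qquad\mathcal R=|W-\nabla P-U|^2+|D_tW|^2,
\]
\[
\mathcal F=\int_{\T^d}\Big(\rho\big(S(w)-S(W)-\nabla S(W)\cdot(w-W)\big)+H(\rho)-\rho P\Big)dx .
\]
The first term in the integrand is at least $\rho|w-W|^2$.

\begin{lemma}\label{lem:re}
For a.e.\ $t\in(0,T)$,
\[
\mathcal F(t)+\frac12\int_0^t\!\!\int\rho|\nabla p-\nabla P|^2\le\mathcal F(0)+C\int_0^t\!\!\int\rho\big(|w-W|^2+\mathcal R\big)-\int_0^t\!\!\int\big(\pi(\rho)\dv U+\rho D_tP\big),
\]
where $C$ depends only on $S$ and $\|W\|_{C^1}$.
\end{lemma}
\begin{proof}
We first show that, for a.e.\ $t$,
\begin{equation}\label{Hineq}
\int H(\rho(t))\le\int H(\rho^0)+\int_0^t\!\!\int\rho u\cdot\nabla p .
\end{equation}
Let $H_\delta$ be a primitive of $\max(p,\delta)$. Then $H_\delta'(\rho)\in L^2(0,T;H^1)$. Extend $\rho$ by $\rho^0$ and $J$ by zero for negative times. By convexity,
\[
\int\big(H_\delta(\rho(\tau))-H_\delta(\rho(\tau-h))\big)dx\le\int\nabla H_\delta'(\rho(\tau))\cdot\int_{\tau-h}^\tau J\,d\tau'\,dx .
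\]
We divide by $h$, integrate over $\tau\in(0,t)$, and let $h\to0$ and then $\delta\to0$. This proves \eqref{Hineq}.

Now test the momentum equation with $\nabla S(W)$, and the continuity equation with $W\cdot\nabla S(W)-S(W)-P$. Adding \eqref{adm} and \eqref{Hineq} gives
\[
\mathcal F(t)-\mathcal F(0)\le\int_0^t\!\!\int\Big(-\rho(w-W)\cdot\nabla^2S(W)\big(\partial_tW+(u\cdot\nabla)W\big)+\rho u\cdot\nabla(p-P)-\rho\,\partial_tP\Big).
\]
In this inequality we write $u=U+(u-U)$, where
\[
u-U=(w-W)-\nabla(p-P)+(W-\nabla P-U).
\]
Since $\int\rho U\cdot\nabla p=-\int\pi(\rho)\dv U$, the result follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ws}]
Take $P=p(\bar\rho)$ and $U=W-\nabla P$. Then $\mathcal R=0$, $D_tP=-\pi'(\bar\rho)\dv U$, and
\[
\frac d{dt}\int\pi(\bar\rho)=\int\big(\pi(\bar\rho)-\bar\rho\pi'(\bar\rho)\big)\dv U .
\]
Put
\[
H(\rho|\bar\rho)=H(\rho)-H(\bar\rho)-H'(\bar\rho)(\rho-\bar\rho)=H(\rho)-\rho P+\pi(\bar\rho).
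\]
Since $\pi=\gamma H$, Lemma \ref{lem:re} gives
\[
\int\big(\rho|w-W|^2+H(\rho|\bar\rho)\big)(t)\le C\int_0^t\!\!\int\rho|w-W|^2-\gamma\int_0^t\!\!\int H(\rho|\bar\rho)\dv U .
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Convergence to the hard-congestion model}
\begin{proof}[Proof of Theorem \ref{thm:hc}]
Write $\bar\rho=\mathbf 1_{\Omega_t}$. We first extend $U$ to a divergence-free $C^1$ field on $\T^d$. For this, take any smooth extension. Its divergence vanishes to infinite order on $\partial\Omega_t$ and has zero integral over the connected complement of $\Omega_t$. It can therefore be removed by a Bogovskii correction supported in that complement.

If $\partial\Omega_t$ is not empty, then $|P|\ge c\dist(x,\partial\Omega_t)$. If it is empty, then $P\ge c$. The function $D_tP$ vanishes on $\partial\Omega_t$, and $\mathcal R$ vanishes in $\Omega_t$. Hence
\[
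|D_tP|\le C|P|,\qquad\rho\mathcal R\le C|P||\bar\rho-\rho| .
\]
Moreover $\frac d{dt}\int\bar\rho P=\int\bar\rho D_tP$. Set $\mathcal G=\mathcal F+\int\bar\rho P$, so that $\mathcal G(0)\le1/(\gamma+1)$. Lemma \ref{lem:re} yields
\begin{equation}\label{G}
\mathcal G(t)+\frac12\int_0^t\!\!\int\rho|\nabla p-\nabla P|^2\le\frac1{\gamma+1}+C\int_0^t\!\!\int\big(\rho|w-W|^2+|P||\bar\rho-\rho|\big).
\end{equation}

It remains to bound $\mathcal G$ from below. By the sign of $P$,
\[
P(\bar\rho-\rho)\ge|P||\bar\rho-\rho|-2\|P\|_{L^\infty}(\rho-1)_+ .
\]
Let $k=4\|P\|_{L^\infty}+1$. The function $k(\rho-1)-H(\rho)$ attains its maximum at $\rho=k^{1/\gamma}$. Hence
\[
k(\rho-1)_+\le H(\rho)+k(k^{1/\gamma}-1)\le H(\rho)+\frac C\gamma .
\]
It follows that
\[
\mathcal H:=\int\Big(\rho|w-W|^2+\frac12H(\rho)+|P||\bar\rho-\rho|\Big)\le\mathcal G+\frac C\gamma .
\]
By \eqref{G} and Gr\"onwall's lemma, $\mathcal H$ and the dissipation term are at most $C/\gamma$.

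Finally, $|\{|P|<\delta\}|\le C\delta$ and $|\bar\rho-\rho|\le1+(\rho-1)_+$. Therefore
\[
\|\rho-\bar\rho\|_{L^1}\le\frac{\mathcal H}\delta+C\delta+\frac C\gamma ,
\]
and we choose $\delta=\gamma^{-1/2}$. The convergence of $\rho w$ and of $\nabla\pi(\rho)=\rho\nabla p$ follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Final discussion}\label{sec:fin}
\subsection{The choice of entropy}
The strict convexity of $s$ is used only for the strict inequality in Lemma \ref{lem:defect}. If a viscous limit satisfies $\sigma(M)<G$ a.e.\ on $\{M\ne0\}$, the proof works with $s=0$ and gives the energy inequality of \cite{CFZ}. However, equality in \eqref{hull} does occur for the plane waves of Section \ref{sec:ci}. We do not know whether the case $s=0$ holds for all data.

For $s(w)=\eps(\sqrt{1+|w|^2}-1)$, our solutions satisfy
\[
\int\rho|w|^2(t)\,dx\le\int\rho^0|w^0|^2\,dx+\eps\int\rho^0|w^0|\,dx .
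\]
We do not claim that $w$ stays bounded, or that a local entropy inequality holds.

\subsection{Uniqueness and general congested states}
The second assertion of Theorem \ref{thm:ex} has the following consequence. If a datum has only one admissible weak solution, then the whole sequence of viscous approximations converges weakly to it. Theorem \ref{thm:ws} gives uniqueness while a classical solution exists, and we make no claim after that time.

For the hard-congestion model, Theorem \ref{thm:sat} covers the fully congested regime, and Theorem \ref{thm:hc} assumes a classical patch. Existence for general $0\le\rho^0\le1$ remains open when $d\ge2$. Our construction uses the time regularity of Lemma \ref{lem:reg}, whereas in \eqref{HC} the potential can jump in time when congested regions collide.

\end{document}
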